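\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb}

\newcommand{\Q}{{\cal Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Unitary Representations and Topological Invariants of
Parasupersymmetry of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the unitary representations of the parasupersymmetry algebra of order
$p>2$. We solve its defining relations completely for $p=3$, list its
$(p+1)$-dimensional irreducible representations with $\Q^p\neq0$ for every $p$,
and prove that the representation problem is wild for all $p\geq3$. We show that
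$\Q^p\neq0$ forces positive energy if and only if $p\leq3$, and for $p\neq4$ we
find exactly which degeneracy structures occur at each energy. We then obtain the
analogs of the Witten index, both integer-valued and torsion, for arbitrary order.
\end{abstract}

\section{Introduction}

Much of the usefulness of supersymmetry (SUSY) in quantum mechanics comes from the
simplicity of its representation theory. Positive-energy states pair up, and the
unpaired states are counted by a topological invariant, the Witten index
\cite{witten}. It is natural to ask how much of this survives in parasupersymmetry
(PSUSY) of order $p$, which is defined by \cite{rs,khare}
\begin{equation}
\Q^{p+1}=0,\qquad [\Q,H]_-=0,\qquad
\sum_{k=0}^p\Q^{p-k}\Q^\dagger\Q^k=2p\,\Q^{p-1}H .
\label{psusy}
\end{equation}
Here $H$ is the Hamiltonian and $[A,B]_\pm:=AB\pm BA$. The case $p=1$ is SUSY, and
we take $p\geq2$ throughout.

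For $p=2$ the answer is due to Mostafazadeh \cite{m96,m97}. The unitary irreducible
representations (irreps) have dimension at most three, and certain systems whose
positive levels consist of triplets carry a topological invariant. This work led to
the $\Z_n$-graded topological symmetries (TS) of \cite{npb}. The review
\cite{review} relates these to PSUSY and to orthosupersymmetry (OSUSY). It also
records that the results for $p=2$ could not be extended to $p>2$, the obstacle
being the representation theory of (\ref{psusy}). Sto\v{s}i\'c and Picken \cite{sp}
later studied the spectrum for $p=3$ and introduced a generalized Witten index for
that order. Their analysis uses common eigenvectors of operators such as
$\Q^\dagger\Q$ and $\Q^2\Q^{\dagger2}$. We shall see that (\ref{psusy}) alone does
not make these commute. For $p\geq4$ the results known to us concern particular
classes of models \cite{khare,cks,qv}.

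The purpose of this article is to treat (\ref{psusy}) for all $p$ with no further
relations imposed. We determine the possible degeneracy structures and the sign of
the energy (Theorem~\ref{t-sign}), the analogs of the triplets (Theorem~\ref{t-long}),
and all representations for $p=3$ (Theorem~\ref{t-three}). We show that a list like
the one for $p=2$ is out of reach for every $p\geq3$ (Theorem~\ref{t-wild}), and that
the topological invariants can nevertheless be found (Theorem~\ref{t-top}). One
question is left open: for $p=4$ we do not have the full list of degeneracy
structures that occur at nonpositive energy.

\section{PSUSY Algebra and Its Jordan Chains}

As in \cite{npb}, we assume that the energy levels are finitely degenerate. A {\em
representation with energy $E$} is therefore a finite-dimensional Hilbert space $V$
with an operator $\Q$ such that
\begin{equation}
\Q^{p+1}=0,\qquad \sum_{k=0}^p\Q^{p-k}\Q^\dagger\Q^k=c\,\Q^{p-1},\qquad c:=2pE .
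\label{rel}
\end{equation}
An {\em intertwiner} is a linear map $T$ with $T\Q=\Q'T$ and
$T\Q^\dagger=\Q'^\dagger T$. Two representations are unitarily equivalent if and only
if there is an invertible intertwiner between them. A representation is irreducible
if and only if its self-intertwiners are scalars. A {\em $\Z_n$-grading} is a unitary
operator $\tau$ with $\tau^n=1$ and $\tau\Q=q\Q\tau$, where $q:=e^{2\pi i/n}$. Vectors
with $\tau v=q^\ell v$ have grade $\ell$.

Since $\Q$ is nilpotent, $V$ has a basis, in general not orthogonal, made of Jordan
chains $e_{\alpha,k}=\Q^ke_{\alpha,0}$, where $0\leq k<\lambda_\alpha$ and
$\Q^{\lambda_\alpha}e_{\alpha,0}=0$. The list of lengths $\lambda_\alpha\leq p+1$ is
the {\em type} of the representation. It describes the degeneracy structure of the
level. We call a chain {\em long} if its length is $p$ or $p+1$, and {\em
intermediate} if its length lies between $2$ and $p-1$. A representation is {\em
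regular} if all its chains have length $p+1$.

The commutator of $\Q$ with the sum in (\ref{rel}) is $[\Q^{p+1},\Q^\dagger]_-=0$.
Hence it is enough to impose the second relation on the vectors $e_{\alpha,0}$. Let
$\Q^\dagger(\beta,j;\alpha,k)$ be the coefficient of $e_{\beta,j}$ in
$\Q^\dagger e_{\alpha,k}$, taken to be zero if either vector does not exist. The
second relation in (\ref{rel}) is then equivalent to
\begin{equation}
\sum_k\Q^\dagger(\beta,k+j-p;\alpha,k)=c\,\delta_{\alpha\beta}\,\delta_{j,p-1}
\qquad\mbox{for all $\alpha,\beta$ and $0\leq j<\lambda_\beta$}.
\label{chain}
\end{equation}
For $p=3$ there is also the useful form
\begin{equation}
S^2=0,\qquad [K,S]_+=cS,\qquad\mbox{where}\quad S:=\Q^2,\quad K:=[\Q,\Q^\dagger]_+ .
\label{KS}
\end{equation}

\section{Degeneracy Structure and Sign of the Energy}

It has long been known that PSUSY allows negative energies \cite{cks,qv}. In the
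models of these references they belong to low-lying levels of reduced degeneracy. For
$p=2$ they require $\Q=0$ on the level \cite{m96}. One might therefore expect a long
chain to force $E>0$. This is true up to order 3 and false afterwards.

\begin{theorem}\label{t-sign}
Let $\lambda$ be a list of positive integers not exceeding $p+1$.
\begin{itemize}
\item[(a)] The type $\lambda$ occurs at every $E>0$. If it has no long chain, it
occurs at every real $E$.
\item[(b)] If $\lambda$ has a long chain, and either $p\leq3$ or $\lambda$ has no
intermediate chain, then it occurs only at $E>0$.
\item[(c)] If $p\geq5$ and $\lambda$ has both a long and an intermediate chain, then
it occurs at every real $E$.
\item[(d)] For $p=4$ there are representations with $\Q^4\neq0$ at every $E\leq0$.
\end{itemize}
In particular, irreps with $\Q^p\neq0$ and $E\leq0$ exist if and only if $p\geq4$.
\end{theorem}

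\begin{proof}
(a) By taking direct sums we reduce to a single chain. Let $\Q$ be a weighted shift in
an orthonormal basis, with nonzero weights $w_k$. Then
$\Q^\dagger e_k=|w_k|^2e_{k-1}$. Equation (\ref{chain}) holds trivially if the chain
is not long, and reads $\sum_k|w_k|^2=c$ if it is long.

(b) For a long chain, (\ref{chain}) with $\beta=\alpha$ and $j=p-1$ gives
$\sum_k\Q^\dagger(\alpha,k-1;\alpha,k)=c$. The sum of the left-hand side over all
chains is $\tr\Q^\dagger\Q$, and chains of length one contribute nothing. So if there
are $r\geq1$ long chains and no intermediate ones,
\[
2pE\,r=\tr\Q^\dagger\Q>0 .
\]
This covers $p=2$. For $p=3$ a long chain means $S\neq0$, and (\ref{KS}) gives
\[
c\tr S^\dagger S=\tr S^\dagger KS+\tr SKS^\dagger\geq
\tr(\Q^\dagger S)^\dagger(\Q^\dagger S).
\]
The last trace is positive, because $\Q^\dagger S=0$ would imply $S^\dagger S=0$.

(c) By (a), we may assume that $\lambda$ consists of $m\geq1$ long chains and one
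chain $f$ of length $b$, with $2\leq b\leq p-1$. Fix $c\in\R$.

{\em Step 1: Two auxiliary matrices.} Let ${\cal D}$ be the open set of real
$(m+1)\times(m+1)$ matrices with distinct positive eigenvalues. If
$Y=P\Lambda P^{-1}\in{\cal D}$ with $P$ real and $\Lambda$ diagonal, then
\begin{equation}
Y=G^{-1}G',\qquad G:=(PP^T)^{-1},\qquad G':=(P^{-1})^T\Lambda P^{-1}.
\label{factor}
\end{equation}
The matrices $G$ and $G'$ are positive definite and can be chosen locally as smooth
functions of $Y$. Put $X:=\diag(1,\dots,m)$, $u:=(1,\dots,1)^T$, and
\[
Y_0:=\begin{pmatrix}c-X&-u\\ v^T&y\end{pmatrix},\qquad
Y_1:=\begin{pmatrix}X&u\\ -v^T&y'\end{pmatrix}.
\]
We have
\[
\det(z-Y_0)=\Big(z-y+\sum_{i=1}^m\frac{v_i}{z-c+i}\Big)\prod_{i=1}^m(z-c+i).
\]
By partial fractions, every real monic polynomial of degree $m+1$ has this form. So we
can choose $v\in\R^m$ and $y\in\R$ with $Y_0\in{\cal D}$. As $y'\to\infty$,
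$\det(z-Y_1)/y'\to-\prod_i(z-i)$. Thus $m$ eigenvalues of $Y_1$ tend to $1,\dots,m$
and the remaining one tends to $+\infty$. Since $Y_1$ is real, $Y_1\in{\cal D}$ for
large $y'$. Note that $Y_0+Y_1=\diag(c,\dots,c,y+y')$.

{\em Step 2: A graded ansatz.} Assign consecutive integer degrees to the vectors of
each chain. The long chains start in degree 0. The chain $f$ starts in degree 1 if
$b\geq3$, and in degree 2 if $b=2$. Let $V_k$ be the span of the chain vectors of
degree $k$. Make the $V_k$ mutually orthogonal, with Gram matrices $t_kG_k$, where
$t_k>0$ and $G_k$ is real and positive definite. Then $\Q^\dagger:V_k\to V_{k-1}$ has
the matrix $s_kU_k$, where
\[
s_k:=t_k/t_{k-1},\qquad U_k:=G_{k-1}^{-1}I_kG_k .
\]
Here $(I_k)_{\beta\alpha}=\delta_{\beta\alpha}$, with $\beta$ and $\alpha$ running over
the chains present in degrees $k-1$ and $k$, respectively. The $s_k$ are arbitrary
positive numbers. Pad each $U_k$ with zeros to size $m+1$, listing $f$ last, and put
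$\Theta:=\sum_{k=1}^ps_kU_k$. Both sides of (\ref{rel}) raise the degree by $p-1$, and
no degree exceeds $p$. Hence (\ref{chain}) reduces to
\begin{equation}
\Theta_{\beta\alpha}=c\,\delta_{\beta\alpha}\quad
\mbox{whenever $\alpha$ starts in degree $s\in\{0,1\}$ and $\beta$ is present in
degree $p-1+s$.}
\label{theta}
\end{equation}
There is no condition on $\Theta_{ff}$, because $b\leq p-1$.

{\em Step 3: The case $b\geq4$.} All chains are present in degrees $1,\dots,4$. Use
(\ref{factor}) to choose $G_1,G_2$ with $U_2=Y_1$, and $G_3,G_4$ with $U_4=Y$, for a
variable $Y$ near $Y_0$. Let the other $G_k$ be unit matrices. Take $s_2=s_4=1$ and all
other $s_k$ equal to $\epsilon$. Then $\Theta=Y_1+Y+\epsilon F(Y)$ with $F$ smooth. By
the implicit function theorem, $Y+\epsilon F(Y)=Y_0$ has a solution for small
$\epsilon>0$. This gives $\Theta=Y_0+Y_1$, which satisfies (\ref{theta}).

{\em Step 4: The case $b\leq3$.} Now $f$ ends in degree $3<p-1$, so (\ref{theta})
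involves only the first $m$ rows of $\Theta$. All chains are present in degrees 2 and
3. Choose $G_2,G_3$ with $U_3=Y$, and put $G_0:=X^{-1}$. If $b=2$, put $G_1:=1$, so that
$U_1=X$. If $b=3$, put
\[
G_1:=\begin{pmatrix}1&w\\ w^T&1+w^Tw\end{pmatrix},\qquad w:=X^{-1}u,
\]
so that $U_1=(X\;\;u)$. Let the other $G_k$ be unit matrices. Take $s_1=s_3=1$ and all
other $s_k$ equal to $\epsilon$. As in Step 3, we can arrange that $\Theta=U_1+Y_0$. For
$b=3$ its first $m$ rows are $(c1\;\;0)$. For $b=2$ they are $(c1\;\;{-u})$, and the
last column is not constrained because $f$ starts in degree 2. So (\ref{theta}) holds
in both cases.

(d) Let $c\leq0$, $\kappa:=\diag(1,2)$, and $\Xi_{ij}:=1/(i+j-c)$ for $i,j=1,2$. All
entries of $J:=\Xi\kappa+\kappa\Xi-c\,\Xi$ are equal to 1. Let $V$ be the orthogonal sum
of spaces $V_0,\dots,V_4$ of dimensions $1,2,4,2,1$, and let $\Q$ consist of maps
$A_k:V_{k-1}\to V_k$. Take $A_1:=\epsilon(1,-1)^T$ and $A_4:=A_1^\dagger$. For small
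$\epsilon>0$ the matrix
\[
\begin{pmatrix}\kappa-A_1A_1^\dagger&\epsilon\,\Xi\\
\epsilon\,\Xi&\kappa-A_1A_1^\dagger\end{pmatrix}
\]
is positive definite, so it is the Gram matrix of the columns of a $4\times4$ matrix
$(A_2\;\;A_3^\dagger)$. Thus $A_2^\dagger A_2=A_3A_3^\dagger=\kappa-A_1A_1^\dagger$ and
$A_3A_2=\epsilon\,\Xi$. The difference of the two sides of (\ref{rel}) has only the
components $V_0\to V_3$ and $V_1\to V_4$. These equal $\epsilon JA_1$ and
$\epsilon A_4J$, and both vanish. Finally,
$A_4A_3A_2A_1=\epsilon^3(\Xi_{11}-2\Xi_{12}+\Xi_{22})>0$, so $\Q^4\neq0$.

The last assertion follows from (b)--(d) by decomposing into irreps.
\end{proof}

For $p\neq4$ the theorem decides, for every type and every energy, whether the type
occurs. For $p=4$ it leaves undecided which of the types having both long and
intermediate chains occur at $E\leq0$.

\section{Irreps of Dimension $p+1$}

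The triplets of \cite{m96} depend on the energy and on one further real parameter.
Their analogs for order $p$ are the representations consisting of a single chain of
length $p+1$. These are automatically irreducible.

\begin{theorem}\label{t-long}
Let $M$ be a strictly lower triangular $(p+1)\times(p+1)$ matrix whose subdiagonal is
positive and whose first column vanishes below the subdiagonal. Let $\Q$ be the
component of $M$ orthogonal to $M^2,\dots,M^p$ with respect to the inner product
$\tr A^\dagger B$. Then $\Q$ is an irrep with $E=\tr\Q^\dagger\Q/(2p)$. Every
$(p+1)$-dimensional representation with $\Q^p\neq0$ is unitarily equivalent to exactly
one of these. At fixed $E>0$ they depend on $(p-1)^2$ real parameters.
\end{theorem}

\begin{proof}
For a single chain, the left-hand side of (\ref{chain}) is $\tr\Q^\dagger\Q^{p-j}$.
Since $\tr\Q^\dagger=0$, the relation says exactly that $\tr\Q^\dagger\Q=c$ and that $\Q$
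is orthogonal to $\Q^2,\dots,\Q^p$.

Let ${\cal T}$ be the set of strictly lower triangular matrices with positive
subdiagonal. An orthonormal basis adapted to the flag $\ker\Q^k$ is unique up to phases.
So each single-chain operator is unitarily equivalent to exactly one element of
${\cal T}$. For $M\in{\cal T}$, put $L_M:={\rm span}(M^2,\dots,M^p)$. If $M'\in M+L_M$,
then $M'\in{\cal T}$ and $L_{M'}=L_M$. Hence the affine spaces $M+L_M$ partition
${\cal T}$.

Each of them contains exactly one matrix orthogonal to $L_M$, that is, exactly one
solution. Each also contains exactly one matrix whose first column vanishes below the
subdiagonal, because the first nonzero entry of the first column of $M^k$ is in row
$k+1$. Such a matrix has $p$ positive and $(p-1)(p-2)/2$ complex free entries. Rescaling
$M$ rescales $\Q$, so fixing $E$ removes one of these $(p-1)^2+1$ real parameters.
\end{proof}

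For example, for $p=3$ and real $y$,
\[
\Q=\begin{pmatrix}0&0&0&0\\1&0&0&0\\y&1&0&0\\0&-y&1&0\end{pmatrix}
\]
is orthogonal to $\Q^2$ and $\Q^3$, and gives an irrep with $6E=3+2y^2$. If $y\neq0$,
then $\Q^\dagger\Q$ does not preserve $\im\Q^2$. Consequently it does not commute with
$\Q^2\Q^{\dagger2}$.

\section{PSUSY of Order 3 and Its Reduction to SUSY}

Let $\Q_0$ be an operator on $V$ with $\Q_0^2=0$, that is, an ordinary supercharge, and
put $K_0:=[\Q_0,\Q_0^\dagger]_+$. Let $R$ be a subspace invariant under $\Q_0^\dagger$,
and let $\Pi$ be the orthogonal projection onto $R$. With respect to $V=R^\perp\oplus R$
the operator $\Q_0$ is upper triangular. We define its {\em flip} $\Q$ by
\begin{equation}
\Q_0=\begin{pmatrix}A&B\\0&C\end{pmatrix},\qquad
\Q:=\begin{pmatrix}A&0\\B^\dagger&C\end{pmatrix}.
\label{flip}
\end{equation}
For $y\neq0$, conjugation by $\diag(1,y)$ takes $\Q_0+y\Q_0^\dagger$ to $\Q+y\Q^\dagger$.
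The flip is thus an elementary dressing transformation of the kind familiar from
integrable systems. The resulting pencils have constant spectrum, a property studied in
\cite{pw}.

\begin{theorem}\label{t-three}
Let $p=3$. The flip is a bijection onto the representations with energy $E$ from the
pairs $(\Q_0,R)$ as above for which
\begin{itemize}
\item[(i)] $\Pi$ commutes with $K_0^2-6EK_0$, and
\item[(ii)] no nonzero $r\in R$ has $K_0r\in R$.
\end{itemize}
Its inverse is determined by $R=\im\Q^2$. A map is an intertwiner if and only if it
intertwines $\Q_0$, $\Q_0^\dagger$ and $\Pi$. The operator
\begin{equation}
Z:=K^2-6HK+[\Q^2,\Q^{\dagger2}]_+
\label{Z}
\end{equation}
commutes with $\Q$ and $\Q^\dagger$. In an irrep with $\Q^2\neq0$, the operator $K_0$ has
exactly two eigenvalues $\mu_1>\mu_2\geq0$, and $\mu_1+\mu_2=6E$.
\end{theorem}

\begin{proof}
Put
\[
k_1:=[A,A^\dagger]_++BB^\dagger,\qquad k_2:=[C,C^\dagger]_++B^\dagger B,\qquad
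s:=B^\dagger A+CB^\dagger .
\]
For arbitrary blocks $A,B,C$ in (\ref{flip}), multiplication gives
\begin{gather*}
\Q_0^2=\begin{pmatrix}A^2&AB+BC\\0&C^2\end{pmatrix},\qquad
K_0=\begin{pmatrix}k_1&s^\dagger\\s&k_2\end{pmatrix},\\
S=\begin{pmatrix}A^2&0\\s&C^2\end{pmatrix},\qquad
K=\begin{pmatrix}k_1&AB+BC\\(AB+BC)^\dagger&k_2\end{pmatrix}.
\end{gather*}
Suppose that $\Q_0^2=0$. Then $K$ is block diagonal and $s$ is the only nonzero block of
$S$. So $S^2=0$, and (\ref{KS}) reduces to $k_2s+sk_1-cs=0$. The left-hand side is the
lower left block of the Hermitian operator $K_0^2-cK_0$, so this equation is (i).
Condition (ii) says that $s^\dagger$ is injective, or equivalently that $\im S=R$.

Conversely, let $\Q$ satisfy (\ref{KS}) and put $R:=\im S$. This subspace is
$\Q$-invariant, so $\Q$ has the form shown in (\ref{flip}). From $\im S\subset R$ and
$S^2=0$ we get $A^2=0$ and $C^2=0$. Since $KS=S(c-K)$, the operator $K$ preserves $R$, and
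so $AB+BC=0$. Therefore $\Q_0^2=0$, and the bijection is established.

An intertwiner intertwines $SS^\dagger$, and hence its range projection $\Pi$. By
(\ref{flip}), each of $\Q$ and $\Q_0$ is a fixed polynomial in the other, its adjoint and
$\Pi$. This proves the statement about intertwiners.

Comparing the diagonal blocks shows that $Z=K_0^2-cK_0$. This operator commutes with
$\Q_0$, $\Q_0^\dagger$ and $\Pi$, and so with $\Q$ and $\Q^\dagger$. In an irrep it is a
scalar, and the eigenvalues of $K_0\geq0$ are roots of $\mu^2-c\mu=Z$. If there were only
one eigenvalue, we would have $s=0$ and $\Q^2=0$.
\end{proof}

We can now write down all the irreps. Those with $\Q^2=0$ are the singlet and the SUSY
doublets, and they occur at any energy. If $\Q^2\neq0$, write $V=V_1\oplus V_2$ with
$K_0=\mu_i$ on $V_i$. Then (i) is automatic. Both spectral projections of $K_0$ are affine
functions of $K_0$, so (ii) means that $R\cap V_1=R\cap V_2=0$. There are two cases.

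If $\mu_2=0$, then $(\Q_0+y\Q_0^\dagger)^3=cy(\Q_0+y\Q_0^\dagger)$, and by similarity the
same identity holds for $\Q$. Its terms of order $y^0$ and $y^1$ are the relations
(\ref{rel}) for $p=2$. These irreps are therefore the triplets of \cite{m96}, with the
energy rescaled.

If $\mu_2>0$, the representation theory of SUSY gives
\begin{equation}
V_i=W_i\oplus W_i,\qquad \Q_0^\dagger(w,w')=\sqrt{\mu_i}\,(w',0).
\label{model}
\end{equation}
The admissible subspaces are exactly
\begin{equation}
R=\Big\{\Big(g_1x,\frac{g_1\nu x}{\sqrt{\mu_1}}\Big)\oplus
\Big(g_2x,\frac{g_2\nu x}{\sqrt{\mu_2}}\Big)\;\Big|\;x\in\C^r\Big\}.
\label{R}
\end{equation}
Here $\nu$ is an $r\times r$ matrix with $\nu^2=0$, which may be taken in Jordan form, and
$g_i:\C^r\to W_i$ are arbitrary linear maps with $\ker g_i\cap\ker g_i\nu=0$. Indeed, given
$R\cong\C^r$, let $\nu$ be the restriction of $\Q_0^\dagger$ to $R$ and let $g_ix$ be the
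first component of $x$ in $V_i$. Then (\ref{model}) forces the second components to be as
in (\ref{R}). Conversely, (\ref{R}) is invariant because $\nu^2=0$. The kernel conditions
say that $R$ projects injectively to each $V_i$, which is (ii).

No equation remains to be solved. The intertwiners between two such representations with
the same $\mu_i$ are the pairs of maps $W_i\to W_i'$ that send $R$ into $R'$ and $R^\perp$
into $R'^\perp$.

\section{Wildness of PSUSY of Order $p\geq3$}

A classification problem for unitary representations is called {\em wild} if it contains
the classification of square matrices up to unitary similarity. By \cite{ks}, it then
contains the same problem for arbitrary finite sets of Hermitian matrices; see also
\cite{ser}. The next theorem shows that the difficulty noted in \cite{review} is of this
nature. It persists for regular representations and in the presence of a grading.

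\begin{theorem}\label{t-wild}
Let $p\geq3$ and $E>0$. To each $m\times m$ matrix $Y$, for every $m$, one can assign a
regular representation $\Q_Y$ of energy $E$ and dimension $(p+1)m$ such that the
intertwiners from $\Q_Y$ to $\Q_{Y'}$ correspond bijectively, and compatibly with products,
to the matrices $\beta$ satisfying
\begin{equation}
\beta Y=Y'\beta,\qquad \beta Y^\dagger=Y'^\dagger\beta .
\label{beta}
\end{equation}
The same holds for $\Z_n$-graded representations and grade-preserving intertwiners, in
dimension $n(p+1)m$. In particular, there are regular irreps of every dimension divisible by
$p+1$.
\end{theorem}

\begin{proof}
We start with $p=3$. Fix $\mu_1>\mu_2>0$ with sum $c$, and take $W_1=W_2=W:=\C^m$ in
(\ref{model}). Let $R$ be the graph of
\[
\Gamma:V_1\to V_2,\qquad \Gamma(w,w'):=(\sqrt{\mu_2}\,w+Yw',\ \sqrt{\mu_1}\,w').
\]
The map $\Gamma$ is invertible and commutes with $\Q_0^\dagger$. So Theorem~\ref{t-three}
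gives a representation $\Q_Y$ of dimension $4m$ with ${\rm rank}\,\Q_Y^2=2m$. A chain of
length $a\leq4$ contributes at most $a/2$ to this rank, with equality only for $a=4$. Hence
$\Q_Y$ is regular.

A map $T$ that intertwines $\Q_0$ and $\Q_0^\dagger$ respects the eigenspaces of $K_0$, and
acts on $V_i$ as $\beta_i\oplus\beta_i$. It intertwines $\Pi$ if and only if $TR\subset R'$
and $T^\dagger R'\subset R$. The first inclusion is equivalent to $\beta_1=\beta_2=:\beta$
and $\beta Y=Y'\beta$. The second is then equivalent to $\beta^\dagger Y'=Y\beta^\dagger$.
Together they give (\ref{beta}).

Next we raise the order. Let $\Q$ be a regular representation of order $p$ on $V$, with
constant $c$. Let $\iota$ be the inclusion of $N:=\ker\Q^\dagger$ in $V$, let $\eta>0$, and
define
\[
\tilde\Q:=\begin{pmatrix}0&0\\ \eta\iota&\Q\end{pmatrix}\quad\mbox{on }N\oplus V .
\]
Since $V=\iota N\oplus\im\Q$, we have $\im\tilde\Q=V$ and $\ker\tilde\Q^\dagger=N$. Also
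$\tilde\Q^{p+2}=0$ and $\dim(N\oplus V)=(p+2)\dim N$. So all chains of $\tilde\Q$ have length
$p+2$, and they may be taken to start in $N$. For $w\in N$ and $k\geq1$, the identities
$\iota^\dagger\iota=1$ and $\iota^\dagger\Q=0$ give
\[
\tilde\Q^kw=\eta\,\Q^{k-1}\iota w,\qquad
\tilde\Q^\dagger\tilde\Q^kw=\eta^2\delta_{k1}w+\eta\,\Q^\dagger\Q^{k-1}\iota w .
\]
Together with $\tilde\Q^\dagger w=0$ and (\ref{rel}), these yield
\[
\sum_{k=0}^{p+1}\tilde\Q^{p+1-k}\tilde\Q^\dagger\tilde\Q^kw
=\eta^2\tilde\Q^pw+\eta c\,\Q^{p-1}\iota w=(c+\eta^2)\,\tilde\Q^pw .
\]
Thus $\tilde\Q$ is a regular representation of order $p+1$ with constant $c+\eta^2$.

An intertwiner of two such operators respects $\ker\tilde\Q^\dagger$ and $\im\tilde\Q$. It
therefore has the form $T_N\oplus T$, where $T$ is an intertwiner of the original
representations and $\iota'T_N=T\iota$. Conversely, every intertwiner $T$ respects $N$ and
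$N^\perp=\im\Q$, so $T|_N\oplus T$ is an intertwiner. Applying this step $p-3$ times, with the
initial constant and $\eta$ chosen to make the final constant $2pE$, proves the ungraded
statement.

For the graded statement, take for $W$ the sum of $n$ copies of $\C^m$, of grades
$0,\dots,n-1$. Replace $Y$ by the cyclic block shift with blocks $1,\dots,1,Y$, which raises
the grade by one. In $V_i$, give $(w,0)$ the grade of $w$, and $(0,w)$ that grade plus one.
Then $\Q_0$ raises the grade by one, and $\Gamma$ and $\Pi$ preserve it. After adding 2 to all
grades in $R$, the flip also raises the grade by one. In the step that raises the order, give
$w\in N$ the grade of $\iota w$ minus one. Grade-preserving intertwiners now correspond to
block diagonal solutions of (\ref{beta}) for the cyclic shifts. The unit blocks force the $n$
diagonal blocks to be equal, and the remaining condition is (\ref{beta}) for $Y$.

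Finally, if $Y$ is a single Jordan block, then $\Q_Y$ is irreducible.
\end{proof}

\section{Topological Invariants and Orthosupersymmetry}

Consider a $\Z_n$-graded PSUSY system, $n\geq1$, whose Hamiltonian has compact resolvent and
commutes with $\tau$. Let $n^{(0)}_\ell$ be the number of its zero-energy states of grade
$\ell$. For a nonempty set ${\cal S}\subset\{1,\dots,p+1\}$, we say that the system is {\em of
class} ${\cal S}$ if all chains in its levels with $E\neq0$ have lengths in ${\cal S}$. A {\em
deformation} is a family of systems of this class, with fixed $\tau$, whose Hamiltonians are
continuous in the norm resolvent sense. A {\em topological invariant} is a function of the
$n^{(0)}_\ell$ that is constant along every deformation.

The invariance argument below is that of \cite{witten,npb}. The quotient ring in the proof is
of the type that occurs for Euler characteristics of $N$-complexes \cite{kap,khov}.
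Theorem~\ref{t-sign} supplies the multiplets needed to show that no invariant is missed.

\begin{theorem}\label{t-top}
Let $g:=\gcd{\cal S}$, $d:=\gcd(n,g)$, and
$N_j:=\sum_{\ell\equiv j\ ({\rm mod}\ d)}n^{(0)}_\ell$. Then
\begin{equation}
N_1-N_0,\ \dots,\ N_{d-1}-N_0\in\Z\qquad\mbox{and}\qquad N_0\bmod(g/d)
\label{inv}
\end{equation}
are topological invariants of the class ${\cal S}$. They take all values in
$\Z^{d-1}\oplus\Z_{g/d}$, and every topological invariant is a function of them. In particular,
nonconstant invariants exist if and only if $g>1$.
\end{theorem}

\begin{proof}
In each level the chains can be chosen to consist of vectors of definite grade. A chain of
length $a\in{\cal S}$ then has $a/d$ vectors in each class of grades modulo $d$, and $a/d$ is a
multiple of $g/d$. Given a member $H$ of a deformation, choose $\delta>0$ such that
$[-\delta,\delta]$ contains no nonzero eigenvalue of $H$. For nearby members, the number of
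states of each grade with energy in this interval is constant. The states with nonzero energy
among them fill out complete chains, which do not contribute to (\ref{inv}). So (\ref{inv}) is
locally constant, and hence constant.

Every vector ${\bf n}=(n^{(0)}_\ell)$ of nonnegative integers occurs. It suffices to take $\Q=0$
on $\ker H$, and weighted shifts from Theorem~\ref{t-sign}(a) at the energies $1,2,3,\dots$. Add
to this system one weighted shift of length $a\in{\cal S}$, starting at grade $\ell$, with energy
$t\in[0,1]$ and weights proportional to $\sqrt t$. This is a deformation. It shows that any
invariant has the same value at ${\bf n}$ and at ${\bf n}+\chi_{a,\ell}$, where $\chi_{a,\ell}$
counts the grades in the added chain. An invariant therefore depends only on ${\bf n}$ modulo the
lattice generated by the $\chi_{a,\ell}$.

Identify $\Z^n$ with $\Z[x]/(x^n-1)$. The lattice becomes the ideal generated by the polynomials
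$[a]:=1+x+\dots+x^{a-1}$ with $a\in{\cal S}$. Since $[a]=[b]+x^b[a-b]$ for $a>b$, Euclid's algorithm
shows that this ideal is generated by $[g]$. It contains $x^g-1$, and hence $x^d-1$. Modulo $x^d-1$
we have $[g]=(g/d)[d]$. The quotient is thus $\Z^d$, with coordinates $N_j$, modulo the multiples of
$(g/d)(1,\dots,1)$. The quantities (\ref{inv}) identify it with $\Z^{d-1}\oplus\Z_{g/d}$.
\end{proof}

The order-$p$ counterparts of the systems of \cite{m96,m97} are the {\em regular systems}, for which
${\cal S}=\{p+1\}$. By Theorem~\ref{t-sign}(b), their spectrum is automatically nonnegative. If
$n\geq2$ divides $p+1$, they have a $\Z_n$-graded TS of type $(1,\dots,1)$. The differences in
(\ref{inv}) then generate the invariants $\Delta_{ij}$ of \cite{npb}, and for $n<p+1$ there is an
additional torsion invariant. For $p=n=2$, the invariant $n^{(0)}_0-2n^{(0)}_1$ of \cite{m96} requires
all triplets to start at grade 0. Theorem~\ref{t-top} shows that without this requirement exactly its
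residue modulo 3 survives.

The integer invariants of regular systems are Fredholm indices, as was found for low orders in
\cite{m97,z3}. To see this, put $D:=\Q+\Q^{\dagger p}$. Since $\Q^{p+1}=0$,
\[
D^\dagger D=\Q^\dagger\Q+\Q^p\Q^{\dagger p}.
\]
In a regular level $\ker\Q=\im\Q^p$, so $D$ is invertible there. Because $d$ divides $p+1$, the operator
$D$ maps the space ${\cal H}^{(j)}$ of vectors with grades congruent to $j$ modulo $d$ into
${\cal H}^{(j+1)}$. Let $\Phi$ be the partial isometry in the polar decomposition of $D$, formed level
by level. It is unitary on the orthogonal complement of the finite-dimensional space $\ker H$. Hence
\[
{\rm index}\big(\Phi:{\cal H}^{(j)}\to{\cal H}^{(j+1)}\big)=N_j-N_{j+1}.
\]

For $p=3$ and $n=2$, Theorem~\ref{t-three} gives more. The central element (\ref{Z}) commutes with
$\tau$, so the case distinction following that theorem applies to graded irreps as well. When
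$\mu_2>0$, the odd operator $\Q+\Q^\dagger=\Q_0+\Q_0^\dagger$ is invertible. Thus, although the graded
irreps are wild, only the singlets and the order-2 triplets have unequal numbers of even and odd
states. The Witten index is invariant under all deformations in which these two kinds of irreps do not
occur at nonzero energy.

Finally, recall that OSUSY of order $p$ is generated by operators $\Q_1,\dots,\Q_p$ that commute with
$H$ and satisfy \cite{kmr}
\[
\Q_\alpha\Q_\beta=0,\qquad
\Q_\alpha\Q_\beta^\dagger+\delta_{\alpha\beta}\sum_{\gamma=1}^p\Q_\gamma^\dagger\Q_\gamma
=2\delta_{\alpha\beta}H .
\]
In \cite{ortho,review} it is shown that every level of such a system with $E\neq0$ has $E>0$ and is a
sum of $(p+1)$-dimensional irreps, and that the system has a PSUSY of order $p$. By
Theorem~\ref{t-sign}(a), this PSUSY can be taken to be regular. Theorem~\ref{t-sign}(b) provides the
converse. Each level of a regular system with $E\neq0$ has $E>0$ and is isomorphic to
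$\C^{p+1}\otimes\C^m$ for some $m$. Put $\Q_\alpha:=\sqrt{2E}\,a_\alpha\otimes1$ on it, where
$[a_\alpha]_{ij}:=\delta_{i,1}\delta_{j,\alpha+1}$, and put $\Q_\alpha:=0$ on $\ker H$. These operators
satisfy the OSUSY algebra. A Hamiltonian with compact resolvent therefore has an OSUSY of order $p$ if
and only if it has a regular PSUSY of order $p$.

\begin{thebibliography}{99}
\bibitem{witten} Witten E 1982 {\it Nucl.\ Phys.} B {\bf 202} 253
\bibitem{rs} Rubakov V A and Spiridonov V P 1988 {\it Mod.\ Phys.\ Lett.} A {\bf 3} 1337
\bibitem{khare} Khare A 1992 {\it J.\ Phys.\ A: Math.\ Gen.} {\bf 25} L749;
1993 {\it J.\ Math.\ Phys.} {\bf 34} 1277
\bibitem{m96} Mostafazadeh A 1996 {\it Int.\ J.\ Mod.\ Phys.} A {\bf 11} 1057 (hep-th/9410180)
\bibitem{m97} Mostafazadeh A 1997 {\it Int.\ J.\ Mod.\ Phys.} A {\bf 12} 2725 (hep-th/9603163)
\bibitem{npb} Aghababaei Samani K and Mostafazadeh A, Quantum mechanical symmetries and
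topological invariants, hep-th/0007008
\bibitem{review} Mostafazadeh A, $\Z_n$-graded topological generalizations of supersymmetry
and orthofermion algebra, hep-th/0303094
\bibitem{sp} Sto\v{s}i\'c M and Picken R, Parasupersymmetric quantum mechanics of order 3 and a
generalized Witten index, math-ph/0407019
\bibitem{cks} Cooper F, Khare A and Sukhatme U 1995 {\it Phys.\ Rep.} {\bf 251} 267
\bibitem{qv} Quesne C and Vansteenkiste N, $C_\lambda$-extended oscillator algebras and some of
their deformations and applications to quantum mechanics, math-ph/0003025
\bibitem{pw} Poon E and Woerdeman H J, Isospectrality and matrices with concentric circular
higher rank numerical ranges, arXiv:2103.12885
\bibitem{ks} Kruglyak S A and Samoilenko Yu S 1980 {\it Funct.\ Anal.\ Appl.} {\bf 14} 48
\bibitem{ser} Sergeichuk V V 1998 {\it Linear Algebra Appl.} {\bf 278} 37
\bibitem{kap} Kapranov M M, On the $q$-analog of homological algebra, q-alg/9611005
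\bibitem{khov} Khovanov M, Hopfological algebra and categorification at a root of unity: the
first steps, math/0509083
\bibitem{z3} Mostafazadeh A, On a $\Z_3$-graded generalization of the Witten index,
hep-th/0112069
\bibitem{kmr} Khare A, Mishra A K and Rajasekaran G 1993 {\it Int.\ J.\ Mod.\ Phys.} A {\bf 8} 1245
\bibitem{ortho} Mostafazadeh A 2001 {\it J.\ Phys.\ A: Math.\ Gen.} {\bf 34} 8601
\end{thebibliography}

\end{document}
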